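\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\ee}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bV}{\mathbf V}
\newcommand{\cS}{\mathcal S}
\newcommand{\ot}{\otimes}
\newcommand{\otc}{\otimes\cdots\otimes}
\newcommand{\TNS}{TNS(\G,\vec{\ee},\bV)}
\newcommand{\tM}{\widetilde M}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{On the non-closedness of sets of tensor network states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Landsberg, Qi and Ye that the tensor network states on a graph with a cycle of large enough vertex dimensions do not form a closed set. Their computation of a stabilizer is replaced by the inspection of one slice: a certain limit of matrix multiplication has a slice of rank one, and matrix multiplication has none. An extremal choice carries this observation from loops to arbitrary graphs, with no condition on the dimensions away from the cycle. Only ranks of matrices are used.
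\end{abstract}

\maketitle

\section{Introduction}

\subsection{Origin of the problem}
A state of a quantum system with many particles is a tensor with too many coordinates to store. In practice one works with tensors assembled from small pieces, one for each vertex of a graph, and optimizes over the pieces. If the resulting set of tensors is not closed, an optimum may fail to exist. Landsberg, Qi and Ye \cite{LQY} discovered that cycles in the graph cause this failure of closedness. The purpose of this note is to prove their theorem by elementary linear algebra.

\subsection{Definitions and notation}
All vector spaces are complex, finite dimensional and nonzero, and an empty tensor product is $\BC$. Let $\G$ be a directed graph on the vertices $1,\dots,n$, in which each edge has two distinct ends and multiple edges are allowed. Write $in(j)$ and $out(j)$ for the sets of edges entering and leaving $j$, and $e(j)$ for their union. Each vertex $j$ carries a space $V_j$ of dimension $\bv_j$, and each edge $s$ carries a space $E_s$ of dimension $\ee_s$. Put $\bV=V_1\otc V_n$. The set of \emph{tensor network states} is
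\[
\TNS=\Big\{Con(T_1\otc T_n)\ \Big|\ T_j\in V_j\ot\bigotimes_{s\in in(j)}E_s\ot\bigotimes_{s\in out(j)}E_s^*\Big\}\subset\bV,
\]
where $Con$ pairs each $E_s$ with its dual. A vertex is \emph{critical} if $\bv_j=\prod_{s\in e(j)}\ee_s$. A \emph{loop} is a graph consisting of a single cycle.

\subsection{Grasedyck's question}
L.~Grasedyck asked whether $\TNS$ is always closed, as it is for trees. The answer given in \cite{LQY} is the following.

\begin{theorem}[Landsberg--Qi--Ye]\label{main}
Suppose $\G$ contains a cycle of length $k\geq3$ such that $\ee_s\geq2$ for every edge $s$ of the cycle and $\bv_j\geq\prod_{s\in e(j)}\ee_s$ for every vertex $j$ of the cycle. Then $\TNS$ is not closed in the Euclidean topology, and hence is not Zariski closed.
\end{theorem}

The inequality on $\bv_j$ covers both the critical triangle and the cycles ``with no subcritical vertex'' of \cite[\S3]{LQY}. The conditions $k\geq 3$ and $\ee_s\geq2$ are tacit there, and cannot be omitted. Indeed, two vertices joined by two edges give the matrices of bounded rank, and a loop with an edge of dimension one gives the same tensors as a chain. The cycle may have chords, and nothing is assumed about the rest of the graph.

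\subsection*{Notation}
Let $T\in P_1\otc P_k\ot W$. For $j\le k$, let $P_j(T)$ be the smallest subspace that can replace $P_j$ in this inclusion, and let $r_j(T)=\dim P_j(T)$. Thus $r_j(T)$ is the rank of $T$ viewed as a matrix whose rows are indexed by a basis of $P_j$. We call $T$ \emph{concise} if $P_j(T)=P_j$ for all $j$. Contracting $T$ with $\alpha\in P_1^*$ gives the \emph{slice} $T(\alpha)\in P_2\otc P_k\ot W$, whose factors keep their labels. For $T\neq0$ define the positive integers
\[
\rho(T)=r_1(T)\cdots r_k(T),\qquad
\mu(T)=\min\{\,r_2(T(\alpha))\mid \alpha\in P_1^*,\ T(\alpha)\neq0\,\}.
\]
Given linear maps $A_j:P_j\to Q_j$, write $A\cdot T=(A_1\otc A_k\ot\Id_W)T$. Given $R\in U_1\otc U_k$ and $S\in F_1\otc F_k\ot W$, the \emph{Kronecker product} $R\boxtimes S$ is $R\ot S$ regarded as an element of $(U_1\ot F_1)\otc(U_k\ot F_k)\ot W$. We need two standard facts.

\begin{lemma}\label{standard}
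\textup{(1)} $r_j(R\boxtimes S)=r_j(R)\,r_j(S)$ for each $j$.

\textup{(2)} $r_j(A\cdot T)\leq r_j(T)$ for each $j$. If $A\cdot T\neq0$ and $\rho(A\cdot T)=\rho(T)$, then $\mu(A\cdot T)=\mu(T)$.
\end{lemma}

\begin{proof}
Part (1) is the multiplicativity of rank under Kronecker products of matrices. For (2), the tensor $A\cdot T$ lies in $A_1(P_1(T))\otc A_k(P_k(T))\ot W$, so $r_j(A\cdot T)\leq\dim A_j(P_j(T))\leq r_j(T)$. If $\rho$ is preserved, then each $A_j$ is injective on $P_j(T)$. In that case $A\cdot T$ is obtained from $T$ by replacing each $P_j(T)$ with an isomorphic copy, which does not change the ranks that occur among the slices.
\end{proof}

\subsection{Connections to earlier work}
The proof in \cite{LQY} starts from the fact that the states on a critical triangle are the tensors $A\cdot M$, where $M$ is matrix multiplication. It constructs a concise limit $\tM$ of such tensors by rescaling diagonal and off-diagonal parts of the matrices, so that it only remains to show that $\tM$ is not isomorphic to $M$. We keep this plan and this type of degeneration. In \cite{LQY} the last step is a comparison of the dimensions of two stabilizers. It requires solving a linear system, which is done in outline for equal edge dimensions, and the passage to larger graphs is only indicated.

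Ye and Lim \cite[\S9]{YL} give explicit limits for loops of every length with equal edge dimensions. Barthel, Lu and Friesecke \cite[Prop.~7]{BLF} treat general graphs with equal edge dimensions, assuming the inequality on $\bv_j$ at every vertex of $\G$. They also obtain examples with small $\bv_j$, which lie outside Theorem~\ref{main}. Christandl, Gesmundo, Lysikov and Steffan \cite[\S3]{CGLS} use blocks of zeros (compressibility) to show that certain concise limits of $2\times2$ matrix multiplication are not of the form $A\cdot M$, an argument close in spirit to ours. For tensors with three factors, $\mu$ is the \emph{minrank}, which van den Berg et al.\ \cite[\S3.3]{BCLNWZ} use to rule out degenerations of matrix multiplication. The description of tensor network states by linear maps applied to identity tensors is standard, see, e.g., \cite{CLVW}.

What we add is the use of a single rank one slice in place of the stabilizer, and the extremal choice in \S\ref{closure}. Together they handle all cycle lengths, all edge dimensions and all ambient graphs in one argument. No result from the papers above is used in the proof.

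\section{Critical loops}\label{loops}

Fix $k\geq3$ and $\ee_1,\dots,\ee_k\geq2$, and read positions $j$ modulo $k$. Let $U_j$ have a basis of \emph{variables} $x^j_{ab}$, where $1\leq a\leq\ee_{j-1}$ and $1\leq b\leq\ee_j$, with dual basis $\xi^j_{ab}$. The iterated matrix multiplication tensor is
\[
M=\sum_{i_1,\dots,i_k}x^1_{i_ki_1}\ot x^2_{i_1i_2}\otc x^k_{i_{k-1}i_k}\ \in\ U_1\otc U_k .
\]
Call $x^j_{ab}$ \emph{mixed} if exactly one of $a,b$ equals $1$. \emph{Mark} the unmixed variables in position $1$ and the mixed variables in all other positions. Let $\tM$ be the sum of those terms of $M$ that contain exactly one marked variable.

\begin{proposition}\label{limit}
\textup{(1)} $\tM=\lim_{t\to0}t^{-1}g(t)\cdot M$, where $g_j(t):U_j\to U_j$ multiplies the marked variables by $t$ and fixes the others.

\textup{(2)} $\tM$ and $M$ are concise.

\textup{(3)} $\tM(\xi^1_{11})=x^2_{11}\otc x^k_{11}$.
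\end{proposition}

\begin{proof}
Going once around the loop, the index switches between being $1$ and being different from $1$ an even number of times. So each term of $M$ has an even number of mixed variables, and therefore an odd number of marked ones. This proves (1).

For (2), we first show that every variable $x^j_{ab}$ occurs in $\tM$. Put $i_{j-1}=a$ and $i_j=b$. For $l=j+1,\dots,j+k-2$ in turn, choose $i_l\in\{1,2\}$ so that $x^l_{i_{l-1}i_l}$ is unmarked. The resulting term can have marks only in positions $j-1$ and $j$, so by parity it has exactly one. Now a term of $M$ is determined by its factors in the positions other than $j$. Hence the contractions of $\tM$ with the various $\xi^j_{ab}$ are nonzero sums over disjoint sets of basis tensors, and are linearly independent. The same is true of $M$.

For (3), the variable $x^1_{11}$ is marked. A term containing it therefore belongs to $\tM$ exactly when all its other variables are unmixed, that is, when all its indices equal $1$.
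\end{proof}

\begin{example}
If $k=3$ and all $\ee_j=2$, write $x,y,z$ for $x^1,x^2,x^3$. Then
\[
\tM=M-x_{11}\ot y_{12}\ot z_{21}-x_{22}\ot y_{21}\ot z_{12},
\]
which up to relabeling is the smallest example of \cite{LQY}. The coefficient of $x_{11}$ in $\tM$ is $y_{11}\ot z_{11}$, of rank one. Every nonzero slice of $M$ is a bilinear form $(Y,Z)\mapsto\operatorname{trace}(XYZ)$, of rank $2\operatorname{rank}X\geq 2$. So $\tM$ is not isomorphic to $M$, and being concise it is not of the form $A\cdot M$.
\end{example}

The same difference between $\tM$ and $M$ persists in any Kronecker product.

\begin{proposition}\label{gap}
For every nonzero $S\in F_1\otc F_k\ot W$,
\[
\mu(\tM\boxtimes S)\leq\mu(S)\qquad\text{and}\qquad\mu(M\boxtimes S)\geq2\mu(S).
\]
\end{proposition}

\begin{proof}
Let $\beta\in F_1^*$ attain $\mu(S)$. By Proposition~\ref{limit}(3), the slice of $\tM\boxtimes S$ at $\xi^1_{11}\ot\beta$ is $(x^2_{11}\otc x^k_{11})\boxtimes S(\beta)$. This gives the first inequality.

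For the second, write $\alpha\in(U_1\ot F_1)^*$ as $\sum\xi^1_{ab}\ot\alpha_{ab}$. Then
\[
(M\boxtimes S)(\alpha)=\sum_{i_1,\dots,i_k}\big(x^2_{i_1i_2}\otc x^k_{i_{k-1}i_k}\big)\boxtimes S(\alpha_{i_ki_1}).
\]
If this slice is nonzero, some $S(\alpha_{ab})$ is nonzero. Set to zero the variables $x^2_{i_1i_2}$ with $i_1\neq b$ and the variables $x^k_{i_{k-1}i_k}$ with $i_k\neq a$. This does not increase $r_2$, and leaves $R\boxtimes S(\alpha_{ab})$, where
\[
R=\sum_{i_2,\dots,i_{k-1}}x^2_{bi_2}\ot x^3_{i_2i_3}\otc x^k_{i_{k-1}a}.
\]
The coefficients of the $\ee_2$ variables $x^2_{bi_2}$ in $R$ are nonzero and involve disjoint sets of variables $x^3_{i_2i_3}$, so $r_2(R)=\ee_2\geq2$. By Lemma~\ref{standard}(1), the slice has $r_2\geq2\,r_2(S(\alpha_{ab}))\geq2\mu(S)$.
\end{proof}

\section{Zariski closure}\label{closure}

\begin{proof}[Proof of Theorem~\ref{main}]
Label the vertices of the cycle $1,\dots,k$ in order, with edge $j$ joining $j$ to $j+1$ modulo $k$. Put $W=V_{k+1}\otc V_n$.

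We first separate the cycle from the rest of the graph. View each $T_j$ as a linear map $A_j$ into $V_j$, defined on the dual of the product of its edge factors. Then
\[
Con(T_1\otc T_n)=(A_1\otc A_n)\Big(\bigotimes_s\Id_{E_s}\Big),
\]
where the two factors of $\Id_{E_s}\in E_s^*\ot E_s$ are assigned to the two ends of $s$. For $j\leq k$ the domain of $A_j$ is $U_j\ot F_j$, where $U_j$ comes from the two edges of the cycle at $j$, and $F_j$ from the other edges at $j$. The product of the $\Id_{E_s}$ over the edges of the cycle is $M$. Applying $A_{k+1},\dots,A_n$ to the product of the remaining $\Id_{E_s}$ gives a tensor in $F_1\otc F_k\ot W$. Let $\cS$ be the set of all tensors obtained in this way. It has a nonzero element, since we may take $A_{k+1},\dots,A_n$ to be rank one maps that retain a nonzero coordinate. We now have
\begin{equation}\label{split}
\TNS=\{A\cdot(M\boxtimes S)\mid S\in\cS,\ A_j:U_j\ot F_j\to V_j\text{ linear for }j\leq k\}.
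\end{equation}
The hypothesis on $\bv_j$ allows us to fix inclusions $U_j\ot F_j\subset V_j$ for $j\leq k$.

Among the nonzero elements of $\cS$ with the largest value of $\rho$, choose $S$ with the smallest value of $\mu$. Let $T_0=\tM\boxtimes S\in\bV$. By Proposition~\ref{limit}(1) and \eqref{split}, $T_0$ is a limit of tensor network states.

Suppose $T_0$ is itself a tensor network state, say $T_0=A\cdot(M\boxtimes S')$ with $S'\in\cS$. Then $S'\neq0$. Since $\rho(\tM)=\rho(M)$ by Proposition~\ref{limit}(2), Lemma~\ref{standard} and the choice of $S$ give
\[
\rho(M)\rho(S)=\rho(T_0)\leq\rho(M\boxtimes S')=\rho(M)\rho(S')\leq\rho(M)\rho(S).
\]
So both inequalities are equalities. The first yields $\mu(T_0)=\mu(M\boxtimes S')$, by Lemma~\ref{standard}(2). The second yields $\mu(S')\geq\mu(S)$, by the choice of $S$. Proposition~\ref{gap} now gives
\[
\mu(S)\geq\mu(T_0)=\mu(M\boxtimes S')\geq2\mu(S')\geq2\mu(S),
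\]
which is impossible because $\mu(S)\geq1$.
\end{proof}

\begin{remark}
An arbitrary nonzero $S$ would not do, because the rest of the graph can help to represent the limit. Take a triangle with edges of dimension $2$, and join its vertices by edges of dimension $4$ to a fourth vertex with $V_4=\BC$. Then $\cS$ is all of $\BC^4\ot\BC^4\ot\BC^4$. If $S$ has rank one, then $\tM\boxtimes S$ is a copy of $\tM$. This is a tensor network state: place $\tM$ at the fourth vertex and keep a single term of $M$.
\end{remark}

\section{Algebraic geometry perspective}

For a critical loop the argument has a simple geometric reading. The linear space of slices $\BP(M(U_1^*))$ is disjoint from the Segre variety $Seg(\BP U_2\times\cdots\times\BP U_k)$, and so are all its translates under $GL(U_2)\times\cdots\times GL(U_k)$. Because $\tM$ is concise, the translates by $g(t)$ converge in the Grassmannian to $\BP(\tM(U_1^*))$, and this space meets the Segre variety. Hence $\tM$ lies outside the orbit of $M$. Every tensor $A\cdot M$ outside that orbit fails to be concise, so $\tM$ is not one of these either.

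For a general graph, maximality of $\rho$ takes the place of conciseness, and minimality of $\mu$ takes the place of meeting the Segre variety. The only property of $\cS$ that was used is that it contains a nonzero tensor, which is why the graph away from the cycle plays no role in Theorem~\ref{main}.

\end{document}
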